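\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{problem}[lemma]{Problem}
\newtheorem{conjecture}[lemma]{Conjecture}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\loss}{loss}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}

\title{Approximate path decompositions at the minimum degree threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that in any graph with minimum degree at least $d$, all but an $O(d^{-1/220})$ proportion of the edges can be decomposed into paths of length exactly $d$. The degree condition is sharp. This strengthens a theorem of Montgomery, M\"uyesser, Pokrovskiy and Sudakov, who approximately decomposed $d$-regular graphs into paths of length $(1-o(1))d$, and solves their problem of reaching length $d$.
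\end{abstract}

\section{Introduction}\label{sec:intro}

A graph with minimum degree at least $d$ contains a copy of $P_d$, the path with $d$ edges, and the complete graph $K_{d+1}$ shows that it need not contain a longer path. When $d$ is odd, a nineteenth-century construction of Walecki partitions all the edges of $K_{d+1}$ into copies of $P_d$. It is natural to ask how far this extends to other graphs, and particularly to sparse ones, where the usual tools for decomposition problems are not available.

Much is known when the degrees are far larger than the length of the path. Improving a result of Bensmail, Harutyunyan, Le and Thomass\'e~\cite{BHLT}, Klimo\v{s}ov\'a and Thomass\'e~\cite{KT} showed that a $3$-edge-connected graph decomposes into copies of $P_\ell$ if $\ell$ divides its number of edges and its minimum degree is large enough in terms of $\ell$. The case in which the degree equals the length goes back to Kotzig~\cite{Kotzig}, who settled the following problem for $d=3$ in 1957.

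\begin{problem}\label{prob:kotzig}
For odd $d$, determine the $d$-regular graphs that have a decomposition into copies of $P_d$.
\end{problem}

Favaron, Genest and Kouider~\cite{FGK} conjectured that having a perfect matching is sufficient. This has been verified for some special classes of graphs (see, for example,~\cite{BH}). The strongest result for general regular graphs is due to Montgomery, M\"uyesser, Pokrovskiy and Sudakov~\cite{MMPS}.

\begin{theorem}[\cite{MMPS}]\label{thm:MMPS}
Let $\gamma>0$ and let $d$ be large in terms of $\gamma$. Then every $d$-regular graph on $n$ vertices contains edge-disjoint paths of length $\lceil(1-\gamma)d\rceil$ which leave at most $\gamma nd$ edges uncovered.
\end{theorem}

They raised the problem of replacing $\lceil(1-\gamma)d\rceil$ by $d$, and expected it to need new methods. To see the difficulty, take disjoint copies of $K_d$ and add a perfect matching between them. Every copy of $P_d$ uses an edge of the matching, and an approximate decomposition has about as many paths as the matching has edges. So a set containing only a $1/d$ proportion of the edges has to be shared out almost perfectly.

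In this paper we solve that problem. We also remove the assumption of regularity, and obtain a polynomial error term.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that the following holds for every $d\in\mathbb{N}$. If $G$ has minimum degree at least $d$, then $G$ contains edge-disjoint paths of length $d$ which cover all but at most $Cd^{-1/220}e(G)$ of its edges.
\end{theorem}

The degree condition cannot be weakened, as $K_d$ contains no copy of $P_d$. Some edges must be left uncovered in general, and we discuss the error term in Section~\ref{sec:concluding}. All shorter lengths follow at once.

\begin{corollary}
If $1\le \ell\le d$ and $G$ has minimum degree at least $d$, then $G$ contains edge-disjoint paths of length $\ell$ which cover all but $O(d^{-1/440}e(G))$ of its edges.
\end{corollary}

Indeed, if $\ell\ge\sqrt d$ we apply Theorem~\ref{thm:main} with $\ell$ in place of $d$, and otherwise we cut up the paths of length $d$.

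The proof of Theorem~\ref{thm:MMPS} is closely tied to linear arboricity and to the Magnant--Martin conjecture on partitioning the vertices of a regular graph into few paths. Both have since seen major progress, by Christoph, Dragani\'c, Gir\~ao, Hurley, Michel and M\"uyesser~\cite{CDGHMM} and in the recent preprints~\cite{LAC,MM}. These results bound the number of paths or path forests, rather than prescribing the length of each path, and we do not use them.

Nor do we use Theorem~\ref{thm:MMPS}, but we borrow two ideas from its proof. These are to join paths through a small random set of vertices, and to treat small dense subgraphs separately. Building paths across a random vertex partition is also standard in work on linear arboricity~\cite{FFJ}. Our main new step is a way of equalising the lengths in Lov\'asz's path decomposition theorem~\cite{Lovasz}. It combines one martingale running forwards along a path with another running backwards, in the spirit of a decomposition of Lyons and Zheng~\cite{LZ} for reversible Markov processes. We sketch the argument in the next section.

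\section{Preliminaries}\label{sec:prelim}

After fixing notation, we sketch the proof in Section~\ref{sec:sketch}, reduce Theorem~\ref{thm:main} to three lemmas in Section~\ref{sec:reduction}, and collect our tools in Section~\ref{sec:tools}.

\subsection{Notation}

By increasing $C$, we may assume that $d$ is large. Throughout, $G$ is a graph with $m$ edges and minimum degree at least $d$, so $|V(G)|\le 2m/d$. We set
\[
\eps=d^{-1/220},\qquad \kappa=\eps^3,\qquad \delta=\eps^{11}=d^{-1/20}.
\]
All implied constants are absolute, and we omit rounding where it does not matter.

We write $\deg(v)$ for the degree of $v$ in $G$, and $\deg_H(v)$ and $\deg_H(v,U)$ for its number of neighbours in a subgraph $H$, in total and within a set $U$. Neighbours are taken in $G$ unless another graph is named. For $S\subseteq V(G)$, let $\vol(S)=\sum_{v\in S}\deg(v)$. An edge \emph{leaves} $S$ if exactly one of its ends is in $S$. A path $P$ has $|P|$ vertices and length $e(P)$. For a subgraph $H\subseteq G$, let
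\[
\loss(H)=\sum_{v\in V(H)}\big(\deg(v)-\deg_H(v)\big).
\]

\subsection{Proof sketch}\label{sec:sketch}

We first look for paths of length $(1-o(1))d$. Using an affine plane of order $q\approx d^{3/20}$, we partition most of the vertices in $q$ different ways into sets $U_1,\dots,U_q$, so that almost every edge lies inside exactly one set. If $G$ is regular, then the degrees inside each set are about $D\approx d/q$, and Lov\'asz's theorem decomposes each set into paths of \emph{average} length about $D$. By joining one path from each of $U_1,\dots,U_q$ we get paths of average length about $d$. The difficulty is that we know nothing about individual lengths, and the short paths might all be joined to each other.

To prevent this, we first cut the paths at random `red' marks, placed at rate $\delta/D$, and then join the pieces at random. We count the red marks on a resulting path in two ways. Read forwards, the path meets marks at rate $\delta/D$, so their number is about $\delta/D$ times its length. Read backwards, the path repeatedly picks a random piece ending nearby, and about a $\delta$ proportion of these end at a red mark. So the number is also about $\delta q$, and the length is about $qD\approx d$. Irregular degrees are dealt with by making extra `blue' cuts at vertices of large degree.

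Next, we give up a few of the paths and use their edges to lengthen the others by P\'osa rotations~\cite{Posa}. This succeeds unless a path is trapped in something close to $K_d$. If many edges leave such a near-clique, then the path can escape along a short route reserved in advance.

This leaves the near-cliques with few outgoing edges, which we remove at the start and decompose into Hamilton cycles. If such a set has $d+1-j$ vertices, then each cycle needs $j$ further vertices. These come either from a tail leaving the set, or from $j$ detours through vertices with many neighbours in the set. An exact count shows that there are just enough edges for this.

\subsection{Proof of Theorem~\ref{thm:main} from three key lemmas}\label{sec:reduction}

Our first lemma gives the paths of length close to $d$. It is proved in Section~\ref{sec:long}.

\begin{lemma}\label{lem:long}
Let $H\subseteq G$ satisfy $\loss(H)\le m/\sqrt d$. Then $H$ contains a family $\cP$ of edge-disjoint paths of length between $1$ and $d-1$, each with one end chosen as its \emph{root}, such that the following hold.
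\begin{enumerate}[label=\textup{\textbf{A\arabic*}}]
\item\label{A1} All but $O(\delta m)$ edges of $H$ are covered by $\cP$.
\item\label{A2} $\sum_{P\in\cP}(d-e(P))=O(\delta m)$.
\item\label{A3} If $r(v)$ is the number of paths with root $v$, then $\sum_v r(v)^2/\deg(v)=O(m/d^2)$.
\end{enumerate}
\end{lemma}

We will split $G$ into parts of the following two kinds.

\begin{definition}
An induced subgraph $G'$ of $G$ is \textbf{porous} if $\deg_{G'}(v)\ge \deg(v)/3$ for each $v\in V(G')$, and more than $d/\eps$ edges of $G'$ leave each $S\subseteq V(G')$ with $d/2\le|S|\le(1+\eps)d$.
\end{definition}

\begin{definition}
A non-empty set $B\subseteq V(G)$ is \textbf{sealed} if $|B|\le(1+\eps)d$, each vertex of $B$ has at most $2\eps^4d$ neighbours outside $B$, and at most $\eps^{-7}d$ edges leave $B$.
\end{definition}

Call a set of edges \emph{sparse} if it contains at most $\deg(v)/10$ edges at each vertex $v$. The next two lemmas are proved in Sections~\ref{sec:porous} and~\ref{sec:sealed} respectively.

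\begin{lemma}\label{lem:porous}
Let $G'$ be porous. Then there is a sparse set $E^*\subseteq E(G')$ of $O(m/d)$ edges with the following property. If $H$ is a spanning subgraph of $G'-E^*$ with $\loss(H)\le m/\sqrt d$, then $H+E^*$ contains at least $(e(H)-O(\eps m))/d$ edge-disjoint copies of $P_d$.
\end{lemma}

\begin{lemma}\label{lem:sealed}
Let $\cB$ be a family of disjoint sealed sets, and let $E^*$ be a sparse set of edges which meets no set in $\cB$. Then $G-E^*$ contains at least $(1-O(\eps))|\cB|d/2$ edge-disjoint copies of $P_d$, which together use only $O(\eps^{-7}d|\cB|)$ edges meeting no set in $\cB$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start with $G'=G$. While $G'$ is not porous, remove from it a vertex or a set which witnesses this. Let $S_1,\dots,S_t$ be the removed sets, so that $t\le 4m/d^2$. The removed vertices, the removed sets and the final set $V(G')$ partition $V(G)$. Let $T$ be the number of edges between different parts, and charge each such edge to the part that was removed first. Each $S_i$ is charged at most $d/\eps$ edges. A removed vertex $v$ is charged fewer than $\deg(v)/3$ edges, while more than $2\deg(v)/3$ of its edges lead to parts removed earlier. So the removed vertices are charged at most $T/2$ edges in total, and $T\le 2td/\eps$.

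It follows that, for all but at most $4\eps t$ values of $i$, at most $\eps^{-2}d$ edges of $G$ leave $S_i$. For each such $i$, let $B_i$ be the set of vertices in $S_i$ with at most $\eps^4d$ neighbours outside $S_i$. Then $|S_i\setminus B_i|\le\eps^{-6}$, so at most $\eps^{-2}d+\eps^{-6}\cdot2d$ edges leave $B_i$, and $B_i$ is sealed. Let $\cB$ be the family of these sets.

Take $E^*$ from Lemma~\ref{lem:porous}, and apply Lemma~\ref{lem:sealed} to get at least $(1-O(\eps))td/2$ copies of $P_d$. Form $H$ from $G'$ by deleting $E^*$ and the edges of these copies. Only $O(\eps^{-7}m/d)$ edges are deleted, so $\loss(H)\le T+O(\eps^{-7}m/d)\le m/\sqrt d$. By Lemma~\ref{lem:porous} we find further copies of $P_d$ in $H+E^*$, and altogether we cover at least
\[
(1-O(\eps))td^2/2+e(G')-O(\eps m)
\]
edges. As $m\le t(1+\eps)^2d^2/2+T+e(G')$, only $O(\eps m)$ edges are uncovered.
\end{proof}

\subsection{Tools}\label{sec:tools}

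\subsubsection{Concentration}
We use two standard estimates (see~\cite{JLR}). If $X$ is a sum of independent random variables with values in $[0,2]$ and $\E X=\mu$, then Chernoff's bound gives $\mathbb{P}(|X-\mu|\ge\mu/2)\le2e^{-\mu/24}$. If the summands are indicators, then $\E|X-\mu|\le\sqrt\mu$, since the variance is at most $\mu$.

\subsubsection{Paths and Hamilton cycles}

\begin{theorem}[Lov\'asz~\cite{Lovasz}]\label{thm:lovasz}
Every graph on $N$ vertices decomposes into at most $N/2$ paths and cycles.
\end{theorem}

\begin{corollary}\label{cor:lovasz}
From any graph on $N$ vertices we can delete at most $N$ edges and decompose the rest into paths so that each vertex is an end of exactly one path, apart from at most one vertex in each component of the original graph, which is an end of none.
\end{corollary}
\begin{proof}
We may assume that the graph is connected. Work up a rooted spanning tree from its leaves, and delete the edge from a vertex to its parent if that vertex has even degree. Then only the root can have even degree, so there are $2\lfloor N/2\rfloor$ vertices of odd degree. Each of them is an end of a path in the decomposition from Theorem~\ref{thm:lovasz}. So this consists of exactly $\lfloor N/2\rfloor$ paths, with no other ends.
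\end{proof}

The next result combines a theorem of K\"uhn, Lapinskas and Osthus with a bound of Hartke, Martin and Seacrest; see~\cite[Theorems 3 and 4]{KLO}.

\begin{theorem}\label{thm:ham}
If $N$ is sufficiently large, then every graph on $N$ vertices with minimum degree $k\ge2N/3$ contains at least $\big(k+\sqrt{N(2k-N)}\big)/4-1$ edge-disjoint Hamilton cycles.
\end{theorem}

\subsubsection{Subgraphs with large minimum degree}

\begin{lemma}\label{lem:peel}
Let $R\subseteq G$ and $x=\sum_{v\in V(R)}\max\{0,\eps\deg(v)/2-\deg_R(v)\}$. Then $R$ has an induced subgraph $L$ such that $\deg_L(v)\ge\eps\deg(v)/8$ for each $v\in V(L)$, $\vol(V(R)\setminus V(L))\le4x/\eps$ and $e(R)-e(L)\le x/2$.
\end{lemma}
\begin{proof}
Repeatedly delete any vertex $v$ whose current degree is below $\eps\deg(v)/8$, and let $Z$ be the set of deleted vertices. At most $\eps\vol(Z)/8$ edges are lost, so
$\eps\vol(Z)/2-x\le\sum_{v\in Z}\deg_R(v)\le\eps\vol(Z)/4$. Both bounds follow.
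\end{proof}

\section{Finding paths of length close to $d$}\label{sec:long}

In this section we prove Lemma~\ref{lem:long}. We construct the pieces in Section~\ref{sec:pieces}, show that they are evenly distributed in Section~\ref{sec:estimates}, and join them in Section~\ref{sec:joining}.

Let $V=V(H)$. Take a prime $q$ with $d^{3/20}\le q\le2d^{3/20}$, let $p=d^{-3/5}$ and $\eta=d^{-1/5}$, and define $\alpha$ by $q^2\alpha+q(q-1)p=1$. Set
\[
\beta=q\alpha,\qquad D=(q-1)\alpha d,\qquad M=\beta m/d.
\]
Note that
\begin{equation}\label{eq:par}
q\beta=1-O(\delta),\quad (1-O(\delta))d\le qD\le d,\quad qM\le m/d,\quad q\eta\le2\delta,\quad q\delta\ge\delta^{-2},
\end{equation}
and that each of $D^{-1/2}$, $(\beta d)^{-1/2}$, $(pd)^{-1/2}$ and $(p/\beta)^{1/2}$ is $O(\eta)$.

\subsection{Cutting the graph into pieces}\label{sec:pieces}

Independently for each $v\in V$, either label $v$ with a point of $\F_q^2$, choosing each point with probability $\alpha$, or place $v$ in one of the \emph{hub sets} $W_{a,i}$ ($a\in\F_q$, $i\in[q-1]$), choosing each with probability $p$. For $a\in\F_q$ and $i\in[q]$, let $U_{a,i}$ be the set of vertices whose label $(x,y)$ lies on the line $y=ax+a^2+i$. Each vertex is in $U_{a,i}$ with probability $\beta$, and for fixed $a$ these sets are disjoint. Let $H_{a,i}$ be the graph on $U_{a,i}$ formed by the edges of $H$ whose ends have different labels. Two points lie on only one line, so the graphs $H_{a,i}$ are edge-disjoint.

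Apply Corollary~\ref{cor:lovasz} to each $H_{a,i}$, by some fixed rule, and call the resulting paths \emph{strands}. All further random choices are independent. Direct each strand uniformly at random. At each interior vertex $v$ of each strand, put a red mark with probability $\delta/D$, a blue mark with probability $(1-d/\deg(v))/D$, and otherwise no mark. Cut the strands at all the marks, and call the resulting directed paths \emph{pieces}. A piece is \emph{red} if it ends at a red mark.

For a piece $Q$, let $\sigma(Q)\le e(Q)$ be the number of its vertices, other than the first, which are interior vertices of its strand. Define
\[
X(Q)=\mathbf{1}_{Q\text{ is red}}-\frac{\delta\sigma(Q)}{D}\qquad\text{and}\qquad Y(Q)=\mathbf{1}_{Q\text{ is red}}-\frac{\delta}{1+\delta},
\]
so that
\begin{equation}\label{eq:key}
\sigma(Q)=\frac{D}{1+\delta}+\frac D\delta\big(Y(Q)-X(Q)\big).
\end{equation}
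We extend $X$ and $Y$ to sets of pieces by summing.

Finally, consider each piece in $U_{a,i}$. If $i<q$, \emph{attach} its last vertex to a uniformly random $H$-neighbour in $W_{a,i}$. If $i>1$, attach its first vertex to a uniformly random $H$-neighbour in $W_{a,i-1}$. The piece is \emph{faulty} if a required neighbour does not exist, or if it is attached by the same edge as another piece. For $w\in W_{a,i}$, let $\In(w)$ and $\Out(w)$ be the sets of pieces attached to $w$ in $U_{a,i}$ and in $U_{a,i+1}$ respectively.

\subsection{The distribution of the pieces}\label{sec:estimates}

\begin{lemma}\label{lem:est}
The following hold for each $a$ and $i$, where $U=U_{a,i}$.
\begin{enumerate}[label=\textup{\textbf{B\arabic*}}]
\item\label{B1} The expected number of pieces in $U$ is $(1+\delta)\beta\vol(V)/2d\pm O(\eta M)$, which is $O(M)$.
\item\label{B2} Summing over the pieces in $U$, we have $\E\sum_Q(X(Q)^2+Y(Q)^2)=O(\delta M)$.
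\item\label{B3} Given the label of $v$, the number $n_v$ of pieces in $U$ with $v$ as an end satisfies $\E n_v^2=O(\deg(v)^2/d^2)$.
\item\label{B4} The expected number of faulty pieces in $U$ is $O(\eta M)$.
\item\label{B5} If $i<q$, then
$\E\sum_{w\in W_{a,i}}\big(\big||\In(w)|-|\Out(w)|\big|+|Y(\In(w))|+|X(\Out(w))|\big)=O(\eta M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v\in U$ have degree $k(v)$ in $H_{a,i}$, be an interior vertex of $t(v)$ strands, and be an end of $o(v)\in\{0,1\}$ strands. Given the random partition, the expected number of pieces ending at $v$, and also the expected number starting at $v$, is
\[
f(v)=\frac{o(v)}2+\Big(1+\delta-\frac d{\deg(v)}\Big)\frac{t(v)}D.
\]
The expected number of red pieces ending at $v$ is $g(v)=\delta t(v)/D$.

Given that $v\in U$, the variable $k(v)$ is binomial with parameters $\deg_H(v)$ and $D/d$. Hence
\begin{equation}\label{eq:k}
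\E\sum_{v\in U}\Big|\frac{k(v)}D-\frac{\deg(v)}d\Big|\le\frac\beta d\big(D^{-1/2}\vol(V)+\loss(H)\big)=O(\eta M).
\end{equation}
At most $2|U|/D$ components of $H_{a,i}$ have at least $D/2$ vertices, and each other component contributes at least $1/2$ to the sum in \eqref{eq:k}. As $\E|U|\le2M$, the expected number of $v\in U$ with $o(v)=0$ is $O(\eta M)$. Also $\sum_{v\in U}|k(v)-2t(v)|\le3|U|$. Replacing $o(v)$ by $1$ and $t(v)/D$ by $\deg(v)/2d$, we obtain
\begin{equation}\label{eq:fg}
\E\sum_{v\in U}\Big(\Big|f(v)-\frac{(1+\delta)\deg(v)}{2d}\Big|+\Big|g(v)-\frac{\delta\deg(v)}{2d}\Big|\Big)=O(\eta M).
\end{equation}
This gives \ref{B1}. It also shows that the expected number of red pieces in $U$ is $O(\delta M)$, which gives the bound on $Y$ in \ref{B2}.

For the bound on $X$, fix the directed strands and a position on one of them, and reveal the marks after this position in order. If a piece starts at this position, then its $X$-value is a sum of independent terms $\mathbf{1}_{\text{red mark}}-\delta/D$, stopped at the first mark or at the end of the strand. Each term has mean $0$ and variance at most $\delta/D$. So, given the marks up to the position, this $X$-value has mean $0$, and its second moment is at most the probability that the piece is red. This completes \ref{B2}. Moreover, the $X$-values of earlier pieces on the strand are determined by the marks up to the position. The cross terms therefore vanish in the following expansion: given the partition, each hub $w$ satisfies
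\begin{equation}\label{eq:orth}
\E\big[X(\Out(w))^2\big]=\E\sum_{Q\in\Out(w)}X(Q)^2.
\end{equation}

For \ref{B3}, note that $n_v$ is at most $1$ plus twice the number of marks at $v$. As $t(v)\le k(v)$, the number of marks is dominated by a binomial variable with parameters $\deg(v)$ and $2/d$.

Now let $W$ be any hub set. As for \eqref{eq:k}, using $(pd)^{-1/2},(\beta d)^{-1/2}=O(\eta)$, we have
\begin{equation}\label{eq:W}
\E\sum_{v\in U}\frac{|\deg_H(v,W)-p\deg(v)|}{pd}=O(\eta M)\quad\text{and}\quad
\E\sum_{w\in W}\frac{|\deg_H(w,U)-\beta\deg_H(w)|}{pd}=O(\eta M).
\end{equation}
By \eqref{eq:fg} and \eqref{eq:W}, the expected number of ends of pieces at vertices $v\in U$ with $\deg_H(v,W)<p\deg(v)/2$ is $O(\eta M)$. At any other $v\in U$, given $n_v$, the expected number of pieces which share an attaching edge from $v$ to $W$ is at most $2n_v^2/(p\deg(v))$. By \ref{B3}, these contribute $O(M/pd)$ in total. This proves \ref{B4}.

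For \ref{B5}, take $W=W_{a,i}$. Given the partition, $|\In(w)|$ is a sum of independent indicators, one for each strand and one for each interior position on a strand. Its conditional mean is
\[
I(w)=\sum_{v\in N_H(w)\cap U}\frac{f(v)}{\deg_H(v,W)}.
\]
As $\E|W|\le2pm/d$, the Cauchy--Schwarz inequality gives
\[
\E\sum_{w\in W}\big||\In(w)|-I(w)\big|\le\E\sum_{w\in W}\sqrt{I(w)}\le\Big(\E|W|\cdot\E\sum_{v\in U}f(v)\Big)^{1/2}=O\big(M\sqrt{p/\beta}\big)=O(\eta M).
\]
By the triangle inequality,
\[
\sum_{w\in W}\Big|I(w)-\frac{(1+\delta)\deg_H(w,U)}{2pd}\Big|\le\sum_{v\in U}\Big|f(v)-\frac{(1+\delta)\deg_H(v,W)}{2pd}\Big|.
\]
Put $\mu(w)=\beta\deg_H(w)/2pd$. With \eqref{eq:fg} and \eqref{eq:W}, the last two displays show that
\[
\E\sum_{w\in W}\big||\In(w)|-(1+\delta)\mu(w)\big|=O(\eta M).
\]
The same argument applies to $|\Out(w)|$. With $g$ in place of $f$, it also shows that the number of red pieces in $\In(w)$ is close to $\delta\mu(w)$ in the same sense. This bounds the first two terms in \ref{B5}. For the third, \eqref{eq:orth}, \ref{B2} and the Cauchy--Schwarz inequality give
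$\E\sum_{w\in W}|X(\Out(w))|=O\big((\E|W|\cdot\delta M)^{1/2}\big)=O(\eta M)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:long}}\label{sec:joining}

Independently at each hub $w$, match as many pieces in $\In(w)$ as possible with pieces in $\Out(w)$, uniformly at random. For each $a$, this links the pieces into disjoint \emph{chains}. A chain is \emph{complete} if it has the form $Q_1,\dots,Q_q$ with $Q_i$ in $U_{a,i}$.

\begin{claim}\label{clm:mart}
For each $a$, summing over the complete chains,
\[
\E\sum_{Q_1,\dots,Q_q}\Big(\Big|\sum_{i=2}^{q-1}X(Q_i)\Big|+\Big|\sum_{i=2}^{q-1}Y(Q_i)\Big|\Big)=O\big(M\sqrt{q\delta}\big).
\]
\end{claim}
\begin{proof}
Fix everything except the matchings, and let $N$ be the number of pieces in $U_{a,1}$. Follow the chain $Q_1,Q_2,\dots$ from one of these pieces, revealing the matchings in $W_{a,1},W_{a,2},\dots$ in turn, and set $X(Q_i)=0$ once the chain has stopped. If $Q_i\in\In(w)$, then each piece in $\Out(w)$ comes next with probability $1/\max\{|\In(w)|,|\Out(w)|\}$. So the conditional mean of $X(Q_{i+1})$ has absolute value at most $|X(\Out(w))|/|\In(w)|$.

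Write $\sum_{i=2}^{q-1}X(Q_i)$ as a martingale plus the sum of these conditional means. The chains from the $N$ starting pieces are disjoint. Hence the second moments of the $N$ martingales sum to at most $\sum_QX(Q)^2$, and the absolute values of all the conditional means sum to at most $\sum_w|X(\Out(w))|$, where $Q$ and $w$ range over the pieces and hubs with index $a$. The expected contribution of $X$ is thus at most
\[
\Big(N\sum_QX(Q)^2\Big)^{1/2}+\sum_w|X(\Out(w))|.
\]
By \ref{B1}, \ref{B2} and \ref{B5}, this has expectation $O(M\sqrt{q\delta}+q\eta M)=O(M\sqrt{q\delta})$.

For $Y$, we follow the chains backwards from $U_{a,q}$. If $Q_{i+1}\in\Out(w)$, then the conditional mean of $Y(Q_i)$ has absolute value at most $|Y(\In(w))|/|\Out(w)|$, and the same calculation applies.
\end{proof}

A complete chain with no faulty piece forms a path in $H$ together with its hubs, since its pieces and hubs lie in disjoint sets. These paths are edge-disjoint. Root each of them at the first vertex of $Q_1$, and shorten it from the other end if necessary so that it has length at most $d-1$. Let $\cP$ be the resulting family.

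By \eqref{eq:par} and \eqref{eq:key}, the path $P$ obtained from $Q_1,\dots,Q_q$ satisfies
\[
d-e(P)\le O(\delta d)+\frac D\delta\Big(\Big|\sum_{i=2}^{q-1}X(Q_i)\Big|+\Big|\sum_{i=2}^{q-1}Y(Q_i)\Big|\Big).
\]
We have $(D/\delta)\sqrt{q\delta}=qD/\sqrt{q\delta}\le\delta d$. So \ref{B1} and Claim~\ref{clm:mart}, summed over $a$, give
\[
\E\sum_{P\in\cP}(d-e(P))=O(\delta d\cdot qM)=O(\delta m).
\]

For each $a$, by \ref{B4} and \ref{B5}, the expected number of chains from $U_{a,1}$ which stop early or contain a faulty piece is $O(q\eta M)=O(\delta M)$. By \ref{B1} and \eqref{eq:par},
\[
\E|\cP|\ge q\beta\vol(V)/2d-O(\delta qM)\ge(e(H)-O(\delta m))/d.
\]
The expected number of uncovered edges of $H$ is therefore $O(\delta m)$.

Finally, a vertex with label $(x,y)$ lies in $U_{a,1}$ only if $a^2+ax+1=y$, which holds for at most two values of $a$. So \ref{B3} gives $\E\sum_vr(v)^2/\deg(v)=O(m/d^2)$. The quantities in \ref{A1}--\ref{A3} are all non-negative, so by Markov's inequality some outcome satisfies all three bounds. \qed

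\section{Extending paths in the porous part}\label{sec:porous}

In this section we prove Lemma~\ref{lem:porous}. Let $G'$ be porous and $V'=V(G')$. We choose $E^*$ in Section~\ref{sec:routes}, reserve edges in Section~\ref{sec:reserve}, and extend the paths in Section~\ref{sec:extend}.

\subsection{Routes out of near-cliques}\label{sec:routes}

A \emph{near-clique} is a non-empty set $K\subseteq V'$ with $|K|\le d$ in which each vertex has degree at most $(1+4\kappa)d$ and at least $(1-4\kappa)d$ neighbours in $K$. At most $8\kappa d^2$ edges leave a near-clique. If two near-cliques share a vertex, then they share at least $(1-12\kappa)d$ of its neighbours. Fix a maximal family $\cK$ of disjoint near-cliques, and note that $|\cK|=O(m/d^2)$.

A \emph{route for $K$} is a path in $G'$ of length at most $6$ which starts in $K$ and ends outside $K$. Take a maximal family of edge-disjoint routes, each assigned to one $K\in\cK$, such that the following hold.
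\begin{enumerate}[label=\textbf{C\arabic*}]
\item\label{C1} Each $K\in\cK$ has at most $2d$ routes.
\item\label{C2} Each vertex $v$ is an end of at most $\deg(v)/(\eps d)$ routes.
\item\label{C3} The set $E^*$ of edges of the routes is sparse.
\end{enumerate}
There are $O(m/d)$ routes, so $|E^*|=O(m/d)$.

\begin{lemma}\label{lem:routes}
All but $O(\eps m/d^2)$ of the sets $K\in\cK$ have exactly $2d$ routes.
\end{lemma}
\begin{proof}
Let $F$ be the set of vertices at which one more end would violate \ref{C2}. Each is an end of at least $1/(2\eps)$ routes, so $|F|=O(\eps m/d)$. Call $v$ \emph{busy} if at least $\deg(v)/20$ of its edges are in $E^*$. Call an edge \emph{blocked} if it is in $E^*$ or meets a busy vertex, and call $v$ \emph{crowded} if at least $\deg(v)/20$ of its edges are blocked. The busy vertices have volume $O(m/d)$, and hence so do the crowded vertices. By maximality, if $K$ has fewer than $2d$ routes, then there is no route for $K$ which has only unblocked edges and has both ends outside $F$.

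For $K\in\cK$, let $A_K\supseteq K$ be the set of vertices in $V'$ with more than half of their $G'$-neighbours in $K$. These sets are disjoint. Each vertex of $A_K$ has at least $d/6$ neighbours in $K$, so $|A_K\setminus K|\le48\kappa d$. As $G'$ is porous, more than $d/\eps$ edges of $G'$ leave $A_K$. Only $O(m/d)$ edges are blocked or meet a crowded vertex. So, for all but $O(\eps m/d^2)$ sets $K$, we have $|K\cap F|<d/10$ and there is an unblocked edge $v_Ku_K$ of $G'$ with $v_K\in A_K$, $u_K\notin A_K$ and neither end crowded.

Consider such a set $K$ with fewer than $2d$ routes. In $G'$, the vertex $v_K$ has at least $\deg(v_K)/6$ neighbours in $K$, and $u_K$ has at least $\deg(u_K)/6$ neighbours outside $K$. As $1/6-1/20>1/10$, there is an unblocked edge $y_Kv_K$ with $y_K\in K\setminus F$. For the same reason, there is a set $N_K\subseteq V'\setminus(K\cup\{v_K\})$ of at least $d/10$ vertices joined to $u_K$ by unblocked edges. We have $N_K\subseteq F$, since otherwise we could add a route $y_Kv_Ku_Kx$.

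The sets $N_K$ are disjoint. Indeed, if $x\in N_K\cap N_{K'}$, then the walk $y_Kv_Ku_Kxu_{K'}v_{K'}y_{K'}$ contains a route from $y_K$ to $y_{K'}$ which could be added. So there are at most $10|F|/d=O(\eps m/d^2)$ such sets $K$.
\end{proof}

\subsection{Reserving edges}\label{sec:reserve}

Let $H$ be as in Lemma~\ref{lem:porous}, and take $\cP$ from Lemma~\ref{lem:long}. By \ref{A1} and \ref{A2},
\[
(e(H)-O(\delta m))/d\le|\cP|=O(m/d),
\]
and all but $O(\eps m/d)$ paths $P\in\cP$ are \emph{long}, meaning that $e(P)\ge(1-\eps^{10})d$.

Let $P$ be long, and recall that $|P|\le d$. A vertex $y$ of $P$ is \emph{outward} if it has more than $\kappa\deg(y)$ neighbours outside $P$, and \emph{inward} otherwise. An inward vertex has degree at most $d/(1-\kappa)$, and is adjacent to all but at most $\kappa d$ vertices of $P$. We say that $P$ is \emph{trapped} if it has fewer than $3\kappa d$ outward vertices. In that case its inward vertices form a near-clique. By the maximality of $\cK$, we can then choose $K(P)\in\cK$ containing at least $(1-12\kappa)d$ vertices of $P$. Since $\vol(K)\le(1+4\kappa)d^2$, each $K\in\cK$ is chosen for fewer than $d$ paths.

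Partition the edges of $G$ which meet $V'$ into \emph{parts}, namely the paths in $\cP$ and $O(\delta m)$ single edges. Independently give each part colour $1$ with probability $\eps$, colour $2$ with probability $\eps$, and colour $0$ otherwise. Let $R_1$ and $R_2$ be the graphs formed by the parts of colours $1$ and $2$. Set $\tau=\eps^2\kappa/200$. We call a long path $P$ \emph{typical} if it has colour $0$ and the following hold.
\begin{enumerate}[label=\textbf{D\arabic*}]
\item\label{D1} Each outward vertex $y$ has at least $\eps\kappa\deg(y)/2$ neighbours in $R_1$ outside $P$.
\item\label{D2} If $P$ is not trapped, then, for each inward vertex $y$, at least $10\tau d$ outward interior vertices of $P$ have both their neighbours on $P$ joined to $y$ in $R_1$.
\item\label{D3} Each inward vertex among the first $5\kappa d$ vertices of $P$ has at least $\eps\kappa d/3$ neighbours in $R_1$ among the last $2\kappa d$ vertices of $P$.
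\end{enumerate}

Given that $P$ has colour $0$, these hold with probability at least $1-\eps$. For \ref{D1} and \ref{D3} this follows from Chernoff's bound and a union bound, as each part has at most two edges at any vertex. For \ref{D2}, at least $3\kappa d-2-2(\kappa d+2)=\kappa d-6$ outward interior vertices have both their neighbours on $P$ joined to $y$ by edges of $G-E(P)$. The outcome for each of them depends on at most two parts, and each part affects at most four of them. So we can select $(\kappa d-6)/8$ of them with independent outcomes. Each succeeds with probability at least $\eps^2$, and Chernoff's bound applies again.

Chernoff's bound also shows that each $v\in V'$ has $\deg_{R_k}(v)\ge\eps\deg(v)/2$ with probability at least $1-1/d$. By Markov's inequality, we can therefore fix a colouring in which all but $O(\eps m/d)$ paths in $\cP$ are typical and
\begin{equation}\label{eq:def}
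\sum_{v\in V'}\max\{0,\eps\deg(v)/2-\deg_{R_k}(v)\}=O(m/d)\qquad\text{for }k=1,2.
\end{equation}

\subsection{Proof of Lemma~\ref{lem:porous}}\label{sec:extend}

An \emph{extension} of a typical path $P$ is a copy of $P_d$ which uses only the following:
\begin{itemize}[noitemsep]
\item edges of $P$;
\item at most $3(d-e(P))$ edges from paths in $\cP$ of colour $1$;
\item at most $10\kappa d$ edges from paths in $\cP$ of colour $2$;
\item if $P$ is trapped, edges from one of the routes assigned to $K(P)$.
\end{itemize}
Every extension lies in $H+E^*$. Take a maximal family of edge-disjoint extensions of distinct typical paths, and call its edges \emph{used}. It suffices to show that only $O(\eps m/d)$ typical paths have not been extended.

From $R_1$ and $R_2$ delete the used edges and the edges not covered by $\cP$. From $R_2$ delete also every edge which leaves a set in $\cK$. This deletes $O(\delta m)$ edges of $R_1$, by \ref{A2}, and $O(\kappa m)$ edges of $R_2$. Apply Lemma~\ref{lem:peel} to the two remaining graphs on $V'$, using \eqref{eq:def}, to get $L_1$ and $L_2$. Both have minimum degree at least $\eps d/8$.

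Call $v\in V'$ \emph{bad} if $v\notin V(L_1)$ or more than $\tau\deg(v)$ edges of $R_1$ at $v$ are missing from $L_1$. The bad vertices have volume $O(\delta m/\tau)=O(\eps^6m)$. So only $O(\eps^6m/(\tau d))=O(\eps m/d)$ paths in $\cP$ contain more than $\tau d$ bad vertices. By \ref{A3} and the Cauchy--Schwarz inequality, only $O(\eps^3m/d)$ paths have a bad root.

The set $V'\setminus V(L_2)$ has volume $O(\kappa m/\eps)=O(\eps^2m)$, so by \ref{C2} only $O(\eps m/d)$ routes end in it. Call $K\in\cK$ \emph{poor} if it has fewer than $2d$ routes, or if at least $d/2$ of its routes end outside $V(L_2)$. Using Lemma~\ref{lem:routes}, there are $O(\eps m/d^2)$ poor sets, so $K(P)$ is poor for only $O(\eps m/d)$ trapped paths $P$.

Suppose then that $P$ is a typical path which has not been extended, has at most $\tau d$ bad vertices, does not have a bad root, and, if trapped, is such that $K(P)$ is not poor. We find an extension of $P$ with no used edges. This contradicts maximality and so proves the lemma.

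\medskip\noindent\textbf{Case 1: $P$ is not trapped.}
Take a longest path $Q$ in $P\cup L_1$ such that $V(P)\subseteq V(Q)$, $|Q|\le d+1$, $Q$ has an end $x\in V(L_1)$, and at most $3(|Q|-|P|)$ edges of $Q$ are not in $P$. The path $P$ itself satisfies these conditions. If $|Q|=d+1$ we are done, so assume that $|Q|\le d$. Note that $h:=|Q|-|P|\le\eps^{10}d$, and that at most $2h$ edges of $P$ are missing from $Q$.

Given a path $q_0q_1\dots q_k$ and an edge $q_iq_k$ of $L_1$, a \emph{rotation} produces the path $q_0\dots q_iq_kq_{k-1}\dots q_{i+1}$, with new end $q_{i+1}$. By the choice of $Q$, no end reached from $x$ by at most two rotations has an $L_1$-neighbour outside $Q$. By \ref{D1}, an outward vertex of $P$ which is not bad has at least $(\eps\kappa/2-\tau)d>h$ neighbours in $L_1$ outside $P$, and so has one outside $Q$. Hence no such vertex can be reached by at most two rotations.

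All the $L_1$-neighbours of $x$ lie on $Q$, so one rotation gives at least $\eps d/8-1>h+\tau d$ different ends. One of them is a vertex $y$ of $P$ which is not bad, and which must therefore be inward. Let $Q'$ be the rotated path ending at $y$.

Consider the $10\tau d$ outward vertices given by \ref{D2} for $y$. At most $\tau d$ of them are bad. For at most $2\tau\deg(y)\le4\tau d$ of them, one of the two edges to $y$ is missing from $L_1$. At most $2(2h+1)<\tau d$ of them meet an edge of $P$ which is missing from $Q'$. So some outward vertex $z$ is not bad and has two neighbours on $Q'$, both joined to $y$ in $L_1$. A second rotation makes $z$ an end, which is a contradiction.

\medskip\noindent\textbf{Case 2: $P$ is trapped.}
Let $K=K(P)$. Among the first $5\kappa d$ vertices of $P$ there is an inward vertex which is not bad. By \ref{D3}, and as $\eps\kappa d/3>2\tau d$, it has an $L_1$-neighbour among the last $2\kappa d$ vertices. This edge closes a cycle $Z$ through all but at most $7\kappa d$ vertices of $P$. In particular, $|V(Z)\cap K|\ge(1-20\kappa)d$ and $|K\setminus V(Z)|\le20\kappa d$.

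Of the $2d$ routes assigned to $K$, fewer than $d$ contain a used edge, and fewer than $d/2$ end outside $V(L_2)$. By \ref{C2}, at most $20\kappa d\cdot2/\eps<d/2$ of them start outside $Z$. So some unused route starts on $Z$ and ends at a vertex $x\in V(L_2)\setminus K$. Go round $Z$ so as to finish at the last vertex of this route which lies on $Z$, and then follow the route to $x$. This gives a path with at least $(1-8\kappa)d$ vertices.

While the path has length less than $d$, extend it greedily from $x$ in $L_2$. No edge of $L_2$ leaves $K$, so the end stays outside $K$. The path has at most $20\kappa d<\eps d/8$ vertices outside $K$, so there is always a new neighbour available. After at most $10\kappa d$ steps the path contains an extension of $P$, as required. \qed

\section{Decomposing the sealed sets}\label{sec:sealed}

In this section we prove Lemma~\ref{lem:sealed}. We sort the edges in Section~\ref{sec:sort}, find tails in Section~\ref{sec:tails}, and add tails or detours to Hamilton cycles in Section~\ref{sec:detours}.

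\subsection{Sorting the edges}\label{sec:sort}

Each $B\in\cB$ has $|B|\ge(1-2\eps^4)d$. Call $B$ \emph{small} if $|B|\le d$, and in that case let $j(B)=d+1-|B|$. Each vertex of a small set $B$ has at least $j(B)$ neighbours outside $B$. So at least $j(B)|B|$ edges leave $B$, and $j(B)\le J:=\lceil2\eps^{-7}\rceil$.

For each $B\in\cB$, take a spanning subgraph $F_B$ of $G[B]$ with the following properties.
\begin{enumerate}[label=\textbf{E\arabic*}]
\item\label{E1} All degrees in $F_B$ are between $\eps d/3$ and $2\eps d$.
\item\label{E2} If $B$ is small, then any $\eps^3d/2$ vertices of $B$ span at least $d^{3/2}$ edges of $F_B$.
\end{enumerate}
Keeping each edge independently with probability $\eps$ achieves this, by Chernoff's bound and a union bound. For \ref{E2}, note that a vertex of a small set is adjacent to all but at most $2\eps^4d$ of its vertices, so each of the at most $2^d$ subsets in question spans $\Omega(\eps^6d^2)$ edges of $G$. The graph $G[B]-E(F_B)$ has minimum degree at least $(1-3\eps)d\ge(1-4\eps)|B|$. By Theorem~\ref{thm:ham}, we can fix $(1-O(\eps))d/2$ edge-disjoint Hamilton cycles in it.

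A vertex $u\notin B$ is \emph{heavy for $B$} if its number $c_u=c_u(B)$ of neighbours in $B$ is at least $\eps^2d$. Such a vertex lies in no set of $\cB$. An edge leaving $B$ is \emph{heavy} if its outer end is heavy for $B$, and \emph{light} otherwise. For each $B$ and each $u$ which is heavy for $B$, \emph{release} $\lceil\eps c_u\rceil$ of the edges between them and \emph{retain} the others.

Let $\Pi$ be the spanning subgraph of $G$ formed by the graphs $F_B$, the light edges, the released edges, and the edges outside $E^*$ which meet no set in $\cB$. Then $\Pi$ has minimum degree at least $\eps d/3$. For vertices in the sealed sets this is \ref{E1}. For any other vertex, if at least half of its edges are heavy, then it has enough released edges. If not, then it has enough other edges, since $E^*$ is sparse.

\subsection{Finding tails}\label{sec:tails}

A \emph{tail for $B$} is a path of length $J$ in $\Pi$ whose first vertex is its only vertex in $B$. For each small $B$, let $a(B)$ be the minimum of $|B|$ and the number of light edges leaving $B$.

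\begin{lemma}\label{lem:tails}
There is a family of edge-disjoint tails, with $T(B)\le a(B)$ tails for each small $B$, such that $\sum_B\max\{0,a(B)/2-T(B)\}=O(\eps d|\cB|)$.
\end{lemma}
\begin{proof}
Independently at each vertex, pair up the edges of $\Pi$ uniformly at random, leaving one edge unpaired if the degree is odd. For each small $B$, choose $a(B)$ light edges leaving $B$. From each chosen edge $x_0x_1$, with $x_0\in B$, follow the pairings to get a walk $x_0x_1x_2\dots$. We say that the walk \emph{succeeds} if it reaches $x_{2J}$, the vertices $x_0,\dots,x_{2J}$ are distinct, none of $x_1,\dots,x_{2J}$ is in $B$, and no step $x_ix_{i+1}$ with $1\le i<2J$ goes from inside a set of $\cB$ to outside it.

Reveal one walk step by step, stopping at the first failure. Each vertex $x_i$ is then new, so its pairing has not been examined. Any particular next edge, or the event of stopping, has conditional probability at most $\rho:=4/(\eps d)$. The possible failures are as follows.
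\begin{itemize}
\item The walk stops or repeats a vertex. This has probability $O(J^2\rho)$.
\item We have $x_2\in B$. As $x_1$ is not heavy for $B$, this has probability at most $\eps^2d\rho$.
\item The walk exits a set of $\cB$ immediately after entering it. It enters a set at most once before failing, so this has probability at most $2\eps^4d\rho$.
\item For some $i\ge2$, the edge $x_ix_{i+1}$ is one of the edges leaving $B$, or one of those leaving a set of $\cB$ which contains $x_{i-1}$. Given the walk up to $x_{i-1}$, there are at most $2\eps^{-7}d$ such edges, and each is taken with probability at most $2\rho^2$. In total this has probability $O(J\eps^{-7}d\rho^2)$.
\end{itemize}
So each walk fails with probability $O(\eps)$, and we can fix pairings for which $O(\eps d|\cB|)$ walks fail.

The first $J$ edges of a successful walk form a tail. Two of these tails cannot use an edge in the same direction. If they did, then by following the pairings backwards we would find the first edge of one of them as a later edge of the other, which would then exit a set of $\cB$. Now suppose that two tails use an edge in opposite directions. Then the first edge of the second, reversed, is among the first $2J$ edges of the walk of the first, and is a step entering a set of $\cB$. A successful walk has at most one such step. So each tail shares edges with at most one other.

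Form a multigraph on $\cB$ with one edge for each pair of overlapping tails. Using Euler tours, orient it so that the in-degree and out-degree of each vertex differ by at most $1$. From each overlapping pair, keep only the tail for the set at which the corresponding edge starts. A set with $s$ successful walks then keeps at least $(s-1)/2$ tails, and the lemma follows.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:sealed}}\label{sec:detours}

Fix the tails from Lemma~\ref{lem:tails}. They have at most $Jd|\cB|$ edges, and will contain all the edges we use which meet no set in $\cB$. They avoid the Hamilton cycles and the retained edges. At most $\eps^{-7}d$ tails enter any one set $B$, so they use at most $J\eps^{-7}d$ edges of $F_B$.

If $B$ is not small, then each of its Hamilton cycles contains a copy of $P_d$. Suppose then that $B$ is small, and write $N=|B|$, $j=j(B)$, $a=a(B)$ and $r=N-a$. Given a Hamilton cycle and a tail for $B$, go round the cycle so as to finish at the first vertex of the tail, and continue along $j$ edges of the tail. This gives a path of length $N-1+j=d$. We now show that up to $r':=\lfloor(1-4\eps)r/2\rfloor$ further cycles can be turned into copies of $P_d$ without tails.

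We may assume that $r>0$, so that exactly $a$ light edges leave $B$. Summing over the vertices $u$ which are heavy for $B$, we have $\sum_uc_u\ge jN-a$, where each $c_u\le N$. We claim that
\begin{equation}\label{eq:count}
\sum_u\min\{c_u,r\}\ge jr.
\end{equation}
This is clear if $c_u\ge r$ for at least $j$ vertices $u$. Otherwise, the sum is at least $(jN-a)-(j-1)(N-r)=jr$.

Let $k_u=\min\{\lfloor(1-3\eps)c_u/2\rfloor,r'\}$. As $c_u\ge\eps^2d$, we have $k_u\ge(r'/r)\min\{c_u,r\}$, so $\sum_uk_u\ge jr'$ by \eqref{eq:count}. Write a list in which each $u$ appears $k_u$ times consecutively, and deal its first $jr'$ entries cyclically into $r'$ groups. (This is McNaughton's wrap-around rule~\cite{McN}.) As $k_u\le r'$, each group consists of $j$ distinct vertices.

We insert the vertices of each group, one at a time, into a Hamilton cycle of its own. Suppose that $u$ is to be inserted into the current cycle $Z$. Fix a direction on $Z$, and write $v^+$ for the successor of $v$. Each insertion of $u$ will use two retained edges, so $u$ is still joined to $B$ by at least
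\[
c_u-\lceil\eps c_u\rceil-(1-3\eps)c_u\ge\eps^3d
\]
unused retained edges. For all but at most $j$ of these edges $uv$, we have $v^+\in B$. Each insertion will also use one edge of $F_B$, so fewer than $J\eps^{-7}d+Jd<d^{3/2}$ edges of $F_B$ have been used. By \ref{E2}, there are unused retained edges $uv$ and $uw$ such that $v^+w^+$ is an unused edge of $F_B$. Replacing $vv^+$ and $ww^+$ by $vu$, $uw$ and $v^+w^+$ gives a cycle with vertex set $V(Z)\cup\{u\}$. After $j$ insertions the cycle has $d+1$ vertices, and so contains a copy of $P_d$.

Thus we can turn $T(B)+r'$ of the Hamilton cycles of $B$ into copies of $P_d$, or all of them if there are fewer. We have
\[
T(B)+r'\ge(1-O(\eps))d/2-\max\{0,a/2-T(B)\}.
\]
Summing over $\cB$ and using Lemma~\ref{lem:tails}, we obtain at least $(1-O(\eps))|\cB|d/2$ edge-disjoint copies of $P_d$. None of them uses an edge of $E^*$, which completes the proof. \qed

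\section{Concluding remarks}\label{sec:concluding}

Theorem~\ref{thm:main} is best possible in the length of the paths and in the degree condition. It does not give an exact decomposition, and so does not settle Problem~\ref{prob:kotzig} or the conjecture of Favaron, Genest and Kouider. We have also not determined the correct error term.

The proportion of uncovered edges can be as large as $\Omega(1/d)$. For even $d$, any packing of copies of $P_d$ in $K_{d+1}$ misses at least $d/2$ edges. For odd $d$, deleting two disjoint edges from $K_{d+2}$ gives a graph with minimum degree $d$ in which any packing misses at least $d-1$ edges. We expect these examples to be of the right order.

\begin{conjecture}
Every graph $G$ with minimum degree at least $d$ contains edge-disjoint copies of $P_d$ which cover all but $O(e(G)/d)$ of its edges.
\end{conjecture}

The exponent $1/220$ has not been optimised. However, the random partition in Section~\ref{sec:long} and the reserved paths in Section~\ref{sec:porous} each waste far more than a $1/d$ proportion of the edges, so a proof of this conjecture along our lines would need a way to absorb them.

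\end{document}
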